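\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\udim}{\underline{dim}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Wext}{W_{\mathrm{ext}}}

\begin{document}
\title[Morita equivalence via simple modules]{Morita equivalence of symplectic reflection algebras via simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

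\begin{abstract}
We give a short proof of Tikaradze's Morita classification of the symplectic reflection algebras attached to a product of finite subgroups of $SL_2(\CC)$. Like the original proof, it reduces modulo a large prime. After that it uses only the dimension vectors of simple modules and the dimensions of the $\Ext^1$ groups between them.
\end{abstract}

\maketitle

\section{Introduction}

Let $(V,\omega)$ be a complex symplectic vector space and $\Gamma$ a finite subgroup of $Sp(V)$. Write $S$ for the set of symplectic reflections in $\Gamma$, that is, of elements $\gamma$ such that $1-\gamma$ has rank $2$. For $\gamma\in S$, let $\omega_\gamma$ be the form that agrees with $\omega$ on $\im(1-\gamma)$ and has kernel $\ker(1-\gamma)$. To a conjugation invariant function $c:S\to\CC$, Etingof and Ginzburg \cite{EG} attach the symplectic reflection algebra $H_c$. It is the quotient of $T(V)\#\Gamma$ by the relations
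\[
[v,w]=\omega(v,w)+\sum_{\gamma\in S}c(\gamma)\,\omega_\gamma(v,w)\,\gamma,\qquad v,w\in V.
\]
Their PBW theorem gives $\gr H_c=\Sym(V)\#\Gamma$.

We ask when $H_c$ and $H_{c'}$ are Morita equivalent. All equivalences in this paper are linear over the ground ring. The question goes back to Hodges, who treated primitive quotients of $U(\mathfrak{sl}_2)$ in \cite{H1} and raised it for generalized Weyl algebras in \cite{H2}. Berest, Etingof and Ginzburg \cite{BEG} answered it for rational Cherednik algebras of type A with transcendental parameter. For $\dim V=2$, Richard and Solotar \cite{RS} found necessary conditions in type A, and Tikaradze \cite{T1} handled very generic parameters in all types.

When $\dim V=2$, many equivalences come from the reflection functors of Crawley-Boevey and Holland \cite{CBH}. Tikaradze proved that these and the evident isomorphisms account for all Morita equivalent pairs, even for products.

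\begin{theorem}[{\cite[Theorem 1.1]{T2}}]\label{main}
Let $\Gamma_1,\dots,\Gamma_n$ be finite, possibly trivial, subgroups of $SL_2(\CC)$, and let $\Gamma=\prod_i\Gamma_i$ act on $V=(\CC^2)^n$. Let $\Wext$ be the group of affine transformations of the parameter space generated by the reflections, the diagram automorphisms, and the normalizer of $\Gamma$ in $Sp(V)$. The algebras $H_c$ and $H_{c'}$ are Morita equivalent exactly when $c'\in\Wext\, c$.
\end{theorem}

The purpose of this paper is to give a simpler proof. We keep two ideas of \cite{T2}. One is to reduce an equivalence modulo a prime $p$ for which the parameters land in $\FF_p$. The other is that all parameters over $\FF_p$ are related by reflections and diagram automorphisms.

The main step of \cite{T2} then determines how Poisson elements of the Picard group of $H_0$ act on $K_0$ in characteristic $p$. It uses the Poisson bracket on the center, an equivariant splitting of an Azumaya algebra on a formal neighbourhood, the lifting of automorphisms along \'etale covers, and line bundles on the smooth locus of $V/\Gamma$. The action of reflection functors on $K_0$ must also be computed.

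We replace all of this by one observation (Theorem \ref{key}). In characteristic $p$, consider the simple modules whose space of self-extensions has dimension $2n-2$. Their dimension vectors are multiples of affine roots, and the extensions between them record the inner products of these roots. A Morita equivalence therefore induces an isometry of the affine root lattice, and $\Wext$ is the group of such isometries.

The formula for $\Ext^1$ that we use is due to Crawley-Boevey \cite{CB1} and Crawley-Boevey and Kimura \cite{CBK}. Extensions between simple modules were used to recover the Dynkin diagram for $\dim V=2$ in characteristic zero by Crawford \cite{Cr}. Apart from textbook facts and the PBW theorem, we quote only the two basic theorems of \cite{CBH} and Quillen's theorem on $K_0$ of filtered rings. These are also inputs to \cite{T2}.

\section{Reflection functors and the group $\Wext$}

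Let $Q$ be a finite quiver with vertex set $I$, and let $\overline Q$ be its double. For a field $K$ and $\mu\in K^I$, the deformed preprojective algebra is
\[
\Pi^\mu(Q)=K\overline Q\Big/\Big(\sum_{a\in Q}[a,a^*]-\sum_{j\in I}\mu_je_j\Big).
\]
Up to isomorphism it depends only on $\mu$ and the underlying graph of $Q$. A finite-dimensional module $X$ has dimension vector $\udim X=(\dim e_jX)_j\in\ZZ^I$. Taking the trace of the defining relation gives
\begin{equation}\label{trace}
\mu\cdot\udim X=0\quad\text{in }K.
\end{equation}
The lattice $\ZZ^I$, with standard basis $\epsilon_j$, carries the even symmetric form
\[
(\alpha,\beta)=2\sum_{j\in I}\alpha_j\beta_j-\sum_{a\in Q}\big(\alpha_{t(a)}\beta_{h(a)}+\alpha_{h(a)}\beta_{t(a)}\big).
\]
For a loop-free vertex $j$, put $s_j\alpha=\alpha-(\alpha,\epsilon_j)\epsilon_j$, and define the reflection $r_j$ of $K^I$ by $r_j\mu\cdot\alpha=\mu\cdot s_j\alpha$. If $\mu_j=0$, then $r_j\mu=\mu$. If $\mu_j\ne0$, the reflection functor is a Morita equivalence from $\Pi^\mu(Q)$ to $\Pi^{r_j\mu}(Q)$ that acts on dimension vectors by $s_j$. This holds over any field (\cite[\S5]{CBH}; see also \cite[\S\S1, 3]{CBK}).

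Now let $Q_i$ be an orientation of the McKay graph of $\Gamma_i$. Its vertex set $I_i$ indexes the irreducible representations of $\Gamma_i$, with $0$ the trivial one. Let $\delta_i\in\ZZ^{I_i}$ be the vector of their dimensions. The graph is an extended Dynkin diagram, or a single loop if $\Gamma_i=1$. Its form is positive semidefinite with radical $\ZZ\delta_i$. Put
\begin{gather*}
U(K)=\{\lambda=(\lambda_1,\dots,\lambda_n):\ \lambda_i\in K^{I_i},\ \lambda_i\cdot\delta_i=1\},\\
\Pi_\lambda=\Pi^{\lambda_1}(Q_1)\otimes\dots\otimes\Pi^{\lambda_n}(Q_n).
\end{gather*}

The symplectic reflections of $\Gamma$ are the nonidentity elements of the groups $\Gamma_i$. Hence $H_c$ is the tensor product of the algebras
\[
(\CC\langle x,y\rangle\#\Gamma_i)/([x,y]-z_i),\qquad z_i=1+\sum_{1\ne\gamma\in\Gamma_i}c(\gamma)\gamma .
\]
Let the $j$-th coordinate of $\lambda_i$ be $|\Gamma_i|^{-1}$ times the trace of $z_i$ on the $j$-th irreducible representation. Then $c\mapsto\lambda$ identifies the parameter space with $U(\CC)$. By \cite[\S3]{CBH}, applied to each factor, $\Pi_\lambda\cong fH_cf$. Here $f$ is a sum of orthogonal primitive idempotents of $\CC\Gamma$, one for each irreducible representation, and these correspond to the idempotents $e_{\mathbf j}=e_{j_1}\otimes\dots\otimes e_{j_n}$. In particular $H_c$ is Morita equivalent to $\Pi_\lambda$.

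The reflections and diagram automorphisms in Theorem \ref{main} are those of the quivers $Q_i$. The normalizer of $\Gamma$ permutes the nontrivial factors $\Gamma_i$ together with their planes, so it acts on $U(\CC)$ through automorphisms of the graph $\bigsqcup_iQ_i$. It can interchange any two isomorphic components, because subgroups of $SL_2(\CC)$ with the same McKay graph are conjugate. Thus $\Wext$ is generated by the $r_j$ and the automorphisms of the graph $\bigsqcup_iQ_i$. Each generator preserves the Morita class of $\Pi_\lambda$, which is the easy direction of Theorem \ref{main}.

We next describe $\Wext$ by means of a lattice. Dimension vectors of $\Pi_\lambda$-modules lie in $L=\ZZ^{I_1}\otimes\dots\otimes\ZZ^{I_n}$. Put
\[
\delta=\delta_1\otimes\dots\otimes\delta_n,\qquad
\iota_i(\alpha)=\delta_1\otimes\dots\otimes\delta_{i-1}\otimes\alpha\otimes\delta_{i+1}\otimes\dots\otimes\delta_n
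\quad(\alpha\in\ZZ^{I_i}),
\]
and $M=\sum_i\iota_i(\ZZ^{I_i})\subset L$. For $j\in I_i$ write $\alpha_j=\iota_i(\epsilon_j)$. Since $\delta_i$ and the $\epsilon_j$ with $j\neq0$ form a basis of $\ZZ^{I_i}$, the vectors $\delta$ and $\alpha_j$ ($j\ne0$) form a basis of $M$ that extends to a basis of $L$.

Give $M$ the form for which the maps $\iota_i$ are isometric and have mutually orthogonal images. Then $M=\ZZ\delta\oplus\ZZ\Phi$, where $\delta$ spans the radical and $\Phi$ is the finite simply laced root system with simple roots $\alpha_j$ ($j\neq0$).

We regard $\lambda\in U(K)$ as the linear form $\lambda_1\otimes\dots\otimes\lambda_n$ on $L$, so that $\lambda(\iota_i\alpha)=\lambda_i\cdot\alpha$. Restriction to $M$ identifies $U(K)$ with the set of homomorphisms $M\to K$ sending $\delta$ to $1$. Let
\[
G=\{\text{isometries of $M$ that fix $\delta$}\},
\]
acting on $U(K)$ by $g\lambda=\lambda\circ g^{-1}$. For loop-free $j$, the reflection in $\alpha_j$ lies in $G$ and acts as $r_j$. Graph automorphisms also give elements of $G$, by permuting the $\alpha_j$.

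\begin{lemma}\label{G}
The group $G$ is generated by these reflections and graph automorphisms. In particular, its image in the affine group of $U(\CC)$ is $\Wext$. For every prime $p$, it acts transitively on $U(\FF_p)$.
\end{lemma}

\begin{proof}
The vectors of square $2$ in a simply laced root lattice are the roots. So the vectors of square $2$ in $M$ are the affine roots $\alpha+m\delta$, with $\alpha\in\Phi$ and $m\in\ZZ$. Hence any $g\in G$ permutes the affine root hyperplanes in $U(\mathbb R)$, and therefore the alcoves. The reflections in the $\alpha_j$ generate the affine Weyl group, which is transitive on alcoves. We may thus assume that $g$ preserves the alcove $\{\lambda:\lambda(\alpha_j)>0\text{ for all }j\}$. Then $g$ permutes its walls, so it permutes the $\alpha_j$ with $j$ loop-free. As it preserves their inner products, it is a graph automorphism.

For $\xi\in\Hom(M,\ZZ)$ with $\xi(\delta)=0$, the map $m\mapsto m-\xi(m)\delta$ lies in $G$ and acts on $U(K)$ as translation by $\xi$. The difference of two points of $U(\FF_p)$ lifts to such a $\xi$.
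\end{proof}

The last assertion is the observation behind \cite[Proposition 2.3]{T2}, where the use of translations is credited to Boyarchenko \cite{B}.

\section{The action of a Morita equivalence on simple modules}

In this section $k=\overline{\FF}_p$, and ``simple'' means finite-dimensional and simple. We begin with a single factor: $Q$ is one of the quivers $Q_i$, and $\Pi^\mu=\Pi^\mu(Q)$ is taken over $k$. The next formula is \cite[Proposition 2.6]{CBK}, and we recall its short proof.

\begin{lemma}\label{ext}
For finite-dimensional $\Pi^\mu$-modules $X$ and $Y$,
\[
\dim\Ext^1(X,Y)=\dim\Hom(X,Y)+\dim\Hom(Y,X)-(\udim X,\udim Y).
\]
\end{lemma}

\begin{proof}
Write $X_j=e_jX$ and $Y_j=e_jY$, and consider the complex
\[
\bigoplus_j\Hom_k(X_j,Y_j)\xrightarrow{d_0}\bigoplus_{a\in\overline Q}\Hom_k(X_{t(a)},Y_{h(a)})\xrightarrow{d_1}\bigoplus_j\Hom_k(X_j,Y_j),
\]
with $d_0(\varphi)_a=a\varphi-\varphi a$ and $d_1\xi=\sum_{a\in Q}(a\xi_{a^*}+\xi_aa^*-a^*\xi_a-\xi_{a^*}a)$. The matrices $\left(\begin{smallmatrix}a&\xi_a\\0&a\end{smallmatrix}\right)$ make $Y\oplus X$ a module exactly when $d_1\xi=0$. So the first two cohomology groups are $\Hom(X,Y)$ and $\Ext^1(X,Y)$. For $\psi\in\bigoplus_j\Hom_k(Y_j,X_j)$ we have
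\[
\tr(\psi\,d_1\xi)=\sum_{a\in Q}\tr\big([\psi,a]\xi_{a^*}-[\psi,a^*]\xi_a\big),
\]
so the cokernel of $d_1$ is dual to $\Hom(Y,X)$. The Euler characteristic of the complex is $(\udim X,\udim Y)$.
\end{proof}

A simple module $X$ with dimension vector $\beta$ therefore has $\dim\Ext^1(X,X)=2-(\beta,\beta)$. Since the form is even and positive semidefinite, there are two cases:
\begin{itemize}
\item $(\beta,\beta)=2$ and $\Ext^1(X,X)=0$, and we call $X$ \emph{real};
\item $\beta$ is a multiple of $\delta$ and $\dim\Ext^1(X,X)=2$, and we call $X$ \emph{imaginary}.
\end{itemize}
For nonisomorphic simple modules the lemma gives
\begin{equation}\label{simples}
\dim\Ext^1(X,Y)=-(\udim X,\udim Y).
\end{equation}

We will need a supply of simple modules of both kinds. First we record the standard facts that let us pass to characteristic $p$.

\begin{lemma}\label{spread}
Let $R\subset\CC$ be a finitely generated ring.
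\begin{enumerate}
\item There is a homomorphism $R\to\overline{\FF}_p$ for all but finitely many $p$, and a homomorphism $R\to\FF_p$ for infinitely many $p$.
\item Let $A$ and $B$ be finitely presented $R$-algebras. Any Morita equivalence $F$ from $A_\CC$ to $B_\CC$ is defined over a finitely generated ring $R'$ with $R\subset R'\subset\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Nullstellensatz, $R$ maps to $\mathcal O_E[1/N]$ for some number field $E$ and some $N\geq1$. Reduce at a prime of $E$ not dividing $N$, and recall that infinitely many rational primes split completely in $E$.

(2) We can write $F(X)=\phi(1)X^N$ for a nonunital homomorphism $\phi:B_\CC\to M_N(A_\CC)$, and similarly for $F^{-1}$. The composite $F^{-1}F$ then comes from a homomorphism $\theta$ from $A_\CC$ to matrices over $A_\CC$. An isomorphism $F^{-1}F\cong\mathrm{Id}$ is a column $u$ and a row $v$ such that $vu=1$ and $\theta(a)=uav$, for $a=1$ and for the generators $a$ of $A$. The same applies to $FF^{-1}$. These data are finitely many elements subject to finitely many equations, so they are defined over some $R'$.
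\end{proof}

The next proposition also follows from the classification of simple modules in \cite{CB2}, but we do not need that classification.

\begin{prop}\label{supply}
Let $n=1$. If $p$ is large enough, depending only on $\Gamma$, then for every $\mu\in U(\FF_p)$:
\begin{enumerate}
\item $\ZZ^I$ is generated by $\delta$ and the dimension vectors of real simple $\Pi^\mu$-modules;
\item $\Pi^\mu$ has an imaginary simple module.
\end{enumerate}
\end{prop}

\begin{proof}
Reflection functors and graph automorphisms act on dimension vectors by isometries fixing $\delta$, so they preserve both statements. By Lemma \ref{G}, it is enough to check each statement for one $\mu$.

(1) Take $\mu=\epsilon_0$. For each $j\ne0$, letting all arrows act by zero gives a real simple module of dimension vector $\epsilon_j$.

(2) Take $\mu=\delta/|\Gamma|$, which corresponds to $c=0$. Over $\CC$, the algebra $\Pi^\mu$ is Morita equivalent to $A_1\#\Gamma$, where $A_1$ is the Weyl algebra. By Lemma \ref{spread}, the same holds over $k$ for large $p$. For $a\in k$, induce the $A_1$-module $k[x]/(x^p-a)$ to $A_1\#\Gamma$. Some composition factor of the result has $a$ as an eigenvalue of $x^p$. Since $k$ is infinite, $A_1\#\Gamma$ has infinitely many simple modules, and so does $\Pi^\mu$.

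Only finitely many of them are real. Indeed, by \eqref{simples}, nonisomorphic real simple modules have dimension vectors with inner product at most $0$. These vectors therefore give distinct elements of square $2$ in the positive definite lattice $\ZZ^I/\ZZ\delta$.
\end{proof}

We return to arbitrary $n$. Since $k$ is algebraically closed, the simple $\Pi_\lambda$-modules are the products $X=X_1\otimes\dots\otimes X_n$ of simple modules over the factors, and the $X_i$ are determined by $X$. We have $\udim X=\bigotimes_i\udim X_i$. The K\"unneth formula gives
\begin{equation}\label{kunneth}
\Ext^1(X,Y)=\bigoplus_i\Big(\Ext^1(X_i,Y_i)\otimes\bigotimes_{l\ne i}\Hom(X_l,Y_l)\Big).
\end{equation}

\begin{theorem}\label{key}
Let $p$ be large enough for Proposition \ref{supply} to hold for every $\Gamma_i$, and let $\lambda,\lambda'\in U(\FF_p)$. Let $F$ be a Morita equivalence from $\Pi_\lambda$ to $\Pi_{\lambda'}$ over $k$. Suppose that $g\in GL(L)$ satisfies $\udim F(X)=g(\udim X)$ for all finite-dimensional $X$. Then $g$ restricts to an element of $G$, and $\lambda'(gm)=\lambda(m)$ for all $m\in M$.
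\end{theorem}

\begin{proof}
The functor $F$ gives a bijection on simple modules and preserves $\dim\Ext^1$. By \eqref{kunneth}, a simple module $X$ with exactly $r$ real factors has $\dim\Ext^1(X,X)=2(n-r)$. So $F$ preserves $r$.

Simple modules with $r=0$ exist by Proposition \ref{supply}(2), and their dimension vectors are positive multiples of the primitive vector $\delta$. Hence $g\delta=\delta$.

Now let $r=1$, with $X_i$ the real factor, and put $b(X)=\iota_i(\udim X_i)\in M$. This vector has square $2$, so it is primitive in $M$ and hence in $L$. Also $\udim X$ is a positive multiple of it. Therefore
\[
b(F(X))=g\,b(X).
\]
Let $B_\lambda$ be the set of all the vectors $b(X)$, so that $gB_\lambda=B_{\lambda'}$. By Proposition \ref{supply}, each of the sets $B_\lambda\cup\{\delta\}$ and $B_{\lambda'}\cup\{\delta\}$ generates $M$. Thus $gM=M$.

We claim that for distinct $b,b'\in B_\lambda$,
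\begin{equation}\label{form}
-(b,b')=\max\{\dim\Ext^1(X,Y):\ b(X)=b,\ b(Y)=b'\}.
\end{equation}
The vector $b(X)$ determines the position of the real factor of $X$. If the positions for $b$ and $b'$ differ, then $(b,b')=0$. In that case $X$ and $Y$ differ in at least two factors, so $\Ext^1(X,Y)=0$ by \eqref{kunneth}. If both positions equal $i$, then $X_i\not\cong Y_i$. By \eqref{kunneth} and \eqref{simples}, $\dim\Ext^1(X,Y)$ is then $-(b,b')$ when the other factors of $X$ and $Y$ agree, and $0$ when they do not. We can choose the other factors to agree without changing $b$ or $b'$. This proves \eqref{form}.

The same formula holds for $\lambda'$, and $F$ preserves its right side. So $(gb,gb')=(b,b')$ for distinct $b,b'\in B_\lambda$. All vectors of $B_\lambda$ and $B_{\lambda'}$ have square $2$, and $\delta$ lies in the radical. Hence $g|_M\in G$.

Finally, \eqref{trace} shows that $\lambda$ vanishes on $B_\lambda$ and $\lambda'$ vanishes on $gB_\lambda$. Also $\lambda'(g\delta)=1=\lambda(\delta)$. So $\lambda'\circ g$ and $\lambda$ agree on a generating set of $M$.
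\end{proof}

\section{Proof of the main theorem}

We use the following case of Quillen's theorem \cite[\S6, Theorem 7]{Q}. Let $A$ be a nonnegatively filtered ring whose degree zero part $A_0$ is semisimple, and suppose that $\gr A$ is Noetherian of finite global dimension. Then induction gives an isomorphism $K_0(A_0)\cong K_0(A)$. This applies to $H_c$, with $A_0=\CC\Gamma$. Hence, over $\CC$, the classes $[\Pi_\lambda e_{\mathbf j}]$ form a basis of $K_0(\Pi_\lambda)$.

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency was shown in Section 2. Conversely, let $\lambda,\lambda'\in U(\CC)$, and let $F$ be a Morita equivalence from $\Pi_\lambda$ to $\Pi_{\lambda'}$. Since $F^{-1}$ induces an isomorphism on $K_0$, there is a matrix $g\in GL(L)$ with
\begin{equation}\label{K0}
[F^{-1}(\Pi_{\lambda'}e_{\mathbf j})]=\sum_{\mathbf l}g_{\mathbf j\mathbf l}\,[\Pi_\lambda e_{\mathbf l}]\qquad\text{for all }\mathbf j.
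\end{equation}
Fix a basis of $M$, and let $D\subset\CC$ be the finite set of numbers $\lambda'(gm)-\lambda(m)$, for $m$ in this basis.

Choose a finitely generated ring $R\subset\CC$ with the following properties.
\begin{itemize}
\item It contains the coordinates of $\lambda$ and $\lambda'$, and the inverse of each nonzero element of $D$.
\item The equivalence $F$ is defined over $R$, as in Lemma \ref{spread}(2).
\item The equalities \eqref{K0} hold over $R$. This is possible because each one expresses an isomorphism of finitely generated projective modules, which is given by finitely many matrices.
\end{itemize}
By Lemma \ref{spread}(1), there is a homomorphism $R\to\FF_p$ with $p$ large enough for Theorem \ref{key}. Base change to $k=\overline{\FF}_p$ gives $\bar\lambda,\bar\lambda'\in U(\FF_p)$ and a Morita equivalence $\bar F$ from $\Pi_{\bar\lambda}$ to $\Pi_{\bar\lambda'}$ that still satisfies \eqref{K0}. For a finite-dimensional $\Pi_{\bar\lambda}$-module $X$ we get
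\[
\dim e_{\mathbf j}\bar F(X)=\dim\Hom\big(\bar F^{-1}(\Pi_{\bar\lambda'}e_{\mathbf j}),X\big)=\sum_{\mathbf l}g_{\mathbf j\mathbf l}\dim e_{\mathbf l}X,
\]
that is, $\udim\bar F(X)=g(\udim X)$.

By Theorem \ref{key}, $g|_M\in G$ and every element of $D$ maps to $0$ in $\FF_p$. The nonzero elements of $D$ are units of $R$, so $D=\{0\}$. Thus $\lambda'=\lambda\circ g^{-1}$ on $M$, and Lemma \ref{G} gives $\lambda'\in\Wext\,\lambda$.
\end{proof}

\begin{remark}
Let $n=1$ and let $\Gamma$ be cyclic of order $m$. Writing $\lambda(\alpha_j)=t_j-t_{j+1}$ for $1\le j<m$ identifies $U(\CC)$ with $\CC^m/\CC(1,\dots,1)$. The isometries of the root lattice $A_{m-1}$ are the maps $\pm\sigma$ with $\sigma\in S_m$. So Lemma \ref{G} says that $\Wext$ consists of the maps $t\mapsto\pm\sigma(t)+d$ with $d\in\ZZ^m$. This is the form of Theorem \ref{main} from which \cite[Theorem 1.2]{T2} answers Hodges' question on generalized Weyl algebras.
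\end{remark}

\end{document}
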